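# Scoped MSO, Register Automata, and Expressions: A Short Proof of Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piórkowski proved that Scoped MSO defines exactly the languages of nondeterministic register automata with guessing, over every data domain on which strong guessing can be eliminated. We give a short proof. Its main step is an elementary lemma on colouring intervals, which lets a formula fetch register values one at a time, longest-lived first. We also prove the companion equivalence with data regular expressions over the same domains. Over arbitrary domains that equivalence fails; we give a counterexample, and a restriction of iteration under which it holds.

## 1 Introduction

A regular language can be specified by a finite automaton, by a regular expression, or in monadic second-order logic (MSO). Part of the value of this equivalence is that its proofs are short, and therefore easy to adapt to new settings.

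One such setting is that of *data words*. Each position carries a label from a finite set $\Sigma$ and a value from an infinite relational structure $\mathbb A$, called the *atoms*. Many classical equivalences break down here [13]. Piórkowski [14] recently restored the three-way equivalence for nondeterministic register automata with guessing (NRAs), and this paper gives his result a short proof.

**Register automata.** Kaminski and Francez [9] equipped finite automata with finitely many registers for data values. Later work allowed registers to be filled by guessing [10], and allowed atoms with more structure than equality [2]. A guess is *weak* if the guessed value shows up in the input while it is still stored, and *strong* otherwise. The distinction matters for logic, because a formula sees only the values that occur in the word.

**Logic for NRAs.** MSO with unrestricted data tests is undecidable [13], and one remedy is to guard the tests [7]. Scoped MSO [14] instead lets each test mention at most one variable bound under a negation. It compensates with a modality that cuts the word into segments.

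The hard part of Piórkowski's theorem is the passage from automata to formulas. His argument normalises the automaton and defines the live intervals of its registers in MSO. It then pairs extremal live intervals into "operating intervals", splits these by parity, and recurses on the values not yet located. The opposite translation is verified by a simultaneous induction on two claims, with ten cases.

**Expressions for NRAs.** Earlier Kleene theorems for data words use explicit memory or binders [4, 12]. The data regular expressions of [14] pass values between factors through a concatenation that cancels $k$ letters on each side.

**Contributions.** For all atoms on which strong guessing can be eliminated, we prove
$$\text{Automata}\ \equiv\ \text{Expressions}\ \equiv\ \text{Logic}.$$
The only results used without proof are the classical ones over finite alphabets (Theorem 1).

1. **Scoped MSO.** We prove the theorem of [14] in full (Theorem 4). One lemma on intervals (Lemma 15) replaces the normalisation, the operating intervals and the recursion. In the opposite direction, the ten-case induction gives way to the observation that a top-level quantifier is evaluated in pairwise disjoint scopes. The complete proof is Appendix B, which can be read directly after Section 3.

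2. **Data regular expressions.** Their equivalence with NRAs is stated in [14] for arbitrary atoms. In that generality it is false (Proposition 6). We prove it for all atoms with elimination of strong guessing, and for arbitrary atoms when iteration is restricted (Theorem 3).

Three ideas come from [14]: fetching register values with nested modalities, reducing data tests to types of guessed values, and encoding transitions as blocks in expressions. Our coloured pointers resemble guidance systems [3], and the greedy colouring of intervals is folklore. Lemma 9 is Benois's cancellation argument [1], whose pushdown counterpart over atoms is due to Clemente and Lasota [6].

Statements about [14] refer to its arXiv version of February 2026. We have not checked them against the proceedings version.

**Implications and outlook.** The formulas we construct have a simple shape. In particular, the nesting depth of the modality can be bounded by the largest arity of a relation of $\mathbb A$ (Corollary 5). We leave open the optimal depth.

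## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$, and $u^R$ for the reverse of a word $u$. An *interval* is a nonempty set of consecutive integers.

### 2.1 Formalisms for regular languages

MSO over words has atomic formulas $x<y$, $X(x)$ and $a(x)$, Boolean connectives, and quantifiers over positions and sets of positions.

**Theorem 1** (Kleene [11]; Büchi, Elgot, Trakhtenbrot [5, 8, 15])**.** *Over a finite alphabet, nondeterministic finite automata (NFAs), regular expressions and MSO sentences define the same languages.*

### 2.2 Words over infinite alphabets

Fix a finite alphabet $\Sigma$, nonempty to avoid trivialities. Fix also *atoms* $\mathbb A$: a countably infinite structure with finitely many relations, equality among them. A *data word* is a word
$$w=(\sigma_1,\alpha_1)\cdots(\sigma_n,\alpha_n)\in(\Sigma\times\mathbb A)^*.$$
The *type* of a tuple of atoms is the set of atomic and negated atomic formulas it satisfies. There are finitely many types of each length. The *region* of $w$ is the set of data words with the same labels as $w$ whose data values have the same type as $(\alpha_1,\dots,\alpha_n)$.

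### 2.3 Register automata

An *NRA* has finitely many states, some initial and some accepting, finitely many registers, and finitely many *rules* $(q,\sigma,\Phi,q')$. A register holds an atom or the special value $\mathrm{nil}$. The *constraint* $\Phi$ is a quantifier-free formula about the old register values, the current data value and the new register values. It may use the relations of $\mathbb A$ and a test for $\mathrm{nil}$. Relations other than equality are false on tuples containing $\mathrm{nil}$.

A *run* on $w$ is a sequence $(q_0,\mu_0),\dots,(q_n,\mu_n)$ of states and register valuations. For each $p\in[n]$ there must be a rule $(q_{p-1},\sigma_p,\Phi,q_p)$ such that $(\mu_{p-1},\alpha_p,\mu_p)$ satisfies $\Phi$. The run is *accepting* if $q_0$ is initial, $\mu_0$ is constantly $\mathrm{nil}$, and $q_n$ is accepting.

**Definition 2.** A *live interval* of an atom $\xi$ in an accepting run is a maximal interval of indices $p$ such that $\xi$ occurs in $\mu_p$. A *witness* for it is a position $p$ in it with $\alpha_p=\xi$. An NRA is *weakly guessing* if every live interval in every accepting run has a witness. The atoms have *elimination of strong guessing* if every NRA is equivalent to a weakly guessing one.

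## 3 Formalisms equivalent to register automata

Both formalisms are those of [14].

### 3.1 Data regular expressions

*Data regular expressions* (DREs) are given by
$$E,F::=\emptyset\mid[w]\mid E+F\mid E\cdot_kF\mid E^{k,*},$$
where $w$ is a data word and $k\ge0$. Here $[w]$ denotes the region of $w$, the sum denotes union, and
$$K\cdot_kL=\{uw: uv\in K,\ v^Rw\in L,\ |v|=k\},\qquad K^{k,*}=\bigcup_{n\ge0}K^{k,n}.$$
The powers are $K^{k,0}=\{vv^R:|v|=k\}$, $K^{k,1}=K$, and $K^{k,n+1}=K^{k,n}\cdot_kK$ for $n\ge1$. The bracketing matters for words shorter than $2k$. Bracketing to the right is symmetric, by reversal.

Call a DRE *productive* if, for each subexpression $F^{k,*}$, all words of $F$ are longer than $2k$.

**Theorem 3.** *Over all atoms, NRAs and productive DREs define the same languages. If $\mathbb A$ has elimination of strong guessing, then NRAs and arbitrary DREs define the same languages.*

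### 3.2 Scoped MSO

**Syntax.** Scoped MSO adds to MSO a *data test* $R(x_1,\dots,x_r)$ for each relation $R$ of $\mathbb A$, and a *modality* $\mathsf S_X$:
$$\varphi,\psi::=x<y\mid X(x)\mid a(x)\mid R(\bar x)\mid\neg\varphi\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid\exists x\,\varphi\mid\exists X\,\varphi\mid\mathsf S_X\,\varphi.$$
The symbols $\forall$ and $\to$ are the usual abbreviations. A first-order variable is *nested* if its quantifier lies under a negation, and *top-level* otherwise. Sentences must be *well-formed*: each data test mentions at most one nested variable.

**Semantics.** The *$X$-segments* of an interval $I$ are the intervals obtained by cutting $I$ immediately before each element of $X$. Formulas are evaluated in a *scope* $I$, which initially consists of all positions.

- Quantifiers range over the elements or subsets of $I$.
- $\mathsf S_X\varphi$ holds if $\varphi$ holds in every $X$-segment of $I$, taken as the new scope.
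- $R(\bar x)$ holds if the data values at the positions $\bar x$ are related by $R$. The other atomic formulas and the connectives have their usual meaning. None of them depends on the scope.

**Theorem 4.** *Over all atoms, Scoped MSO defines exactly the languages of weakly guessing NRAs. In particular, if $\mathbb A$ has elimination of strong guessing, then Scoped MSO and NRAs define the same languages.*

## 4 Proofs of main theorems

This section explains the ideas. Appendices A and B contain the complete proofs.

### 4.1 Expressions vs. automata

**From DREs to NRAs.** View a word as the contents of a stack. Contracting it with $v^Rw$ pops $v$ and pushes $w$. The contracting operations are thus ordinary concatenation and star, followed by cancellation of matching pushes and pops. An automaton can skip the cancelled factors whenever an existential formula describes their effect on the registers.

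**From NRAs to DREs.** As in [14], each transition becomes a block listing the old valuation, the input letter and the new valuation. Contraction matches adjacent valuations and erases them.

### 4.2 Logic vs. automata

Both translations use *pointers*. A pointer is a partition of the word into intervals with one chosen position in each.

**From formulas to automata.** A top-level quantifier may be evaluated many times, but always in disjoint scopes. Its choices therefore fit into one pointer, and one register can hold the value pointed to.

**From automata to formulas.** To check a transition, the formula binds a top-level variable to a witness of each register value. Each binding uses a modality, which shrinks the scope and might cut off a witness needed later.

To prevent this, we take the values in order of decreasing lifetime. For each value we cut out a window that holds its lifetime and all shorter lifetimes meeting it. Every position lies in boundedly many windows, so boundedly many ways of cutting suffice.

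## 5 Extensions and special cases

### 5.1 Nesting of the modality

**Corollary 5.** *Let $\rho$ be the largest arity of a relation of $\mathbb A$. Every sentence of Scoped MSO is equivalent to one in which modalities are nested at most $\rho$ deep.*

*Proof.* Translate the sentence into a weakly guessing NRA, and split rules so that every constraint is a conjunction of literals. Translate back as in Lemma 14, but replace each formula $\mathrm{Test}_\lambda$ by one test per literal. In that test, keep only the indices $i$ for which $x_i$ occurs in the literal. The correctness proof is unchanged, since a sublist of a list sorted by length is still sorted. ∎

### 5.2 Atoms on which unrestricted iteration fails

**Proposition 6.** *Over $\mathbb A=(\mathbb Z,=,\mathrm{succ})$, where $\mathrm{succ}(x,y)$ means $y=x+1$, no NRA recognises the language of $[(a,0)(a,1)]^{1,*}$.*

*Proof.* The language contains $(a,x)(a,y)$ exactly when $x\le y$. Suppose an NRA with $k$ registers recognises it, and take an accepting run on $(a,0)(a,N)$ with $N=2k+2$. The run stores at most $2k$ atoms, so it omits some integer $g$ with $0<g<N$.

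Subtract a large number $M>N$ from every atom above $g$ in the word and in the run. This preserves equality and successor among the atoms involved. We obtain an accepting run on $(a,0)(a,N-M)$, a contradiction. ∎

The proof in [14] eliminates $\varepsilon$-transitions, which requires a bound on how many occur in a row. No such bound is available when factors of length $2k$ are iterated.

## A Expressions–automata equivalence

An *∃-automaton* is a nondeterministic automaton on data words with state set $Q\times\mathbb A^j$, where $Q$ is finite. For each choice of the finite components, its initial states, accepting states and transitions must be defined by existential formulas over $\mathbb A$, without parameters. We call such sets and relations *existential*.

Existential relations are closed under finite union, finite intersection and projection. Hence the usual constructions for union, concatenation and star of NFAs apply to ∃-automata.

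**Lemma 7.** *NRAs and ∃-automata recognise the same languages. Every NRA is equivalent to an ∃-automaton whose transitions are quantifier-free and whose initial and accepting states depend only on the finite component.*

*Proof.* Given an NRA, record in the finite component which registers are $\mathrm{nil}$, and let those registers hold arbitrary atoms. Atomic formulas about them become truth constants.

Conversely, take an ∃-automaton. Add a fresh initial state and a fresh accepting state, and fold the initial and accepting conditions into the first and last transitions. These transitions remain existential. Make the fresh initial state accepting if the empty word is accepted. Finally, guess the quantified variables of each transition into spare registers, requiring all new register values to be atoms. ∎

### A.1 From expressions to automata

Call $\mathbb A$ *∃-finite* if each $\mathbb A^j$ has only finitely many existential subsets.

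**Lemma 8.** *The language of a DRE is recognised by an NRA if the DRE is productive or $\mathbb A$ is ∃-finite.*

Add a barred copy $\bar a$ of each letter $a\in\Sigma\times\mathbb A$. Read words as programs for an initially empty stack whose top is on the right. The letter $a$ pushes $a$. The letter $\bar a$ pops, and fails unless the top is $a$.

Let $\mathrm{out}(M)$ be the set of stack contents left by the successful programs in $M$. A program is *balanced* if it succeeds and leaves the stack empty. A program leaves $a_1\cdots a_n$ exactly when it has the form $z_0a_1z_1\cdots a_nz_n$ with every $z_i$ balanced.

**Lemma 9.** *Let $M$ be recognised by an ∃-automaton. Suppose that $\mathbb A$ is ∃-finite, or that the balanced factors of words in $M$ have bounded length. Then $\mathrm{out}(M)$ is recognised by an ∃-automaton.*

*Proof.* Let $B_m$ relate two states if a path with a balanced label of length at most $m$ leads from the first to the second. This relation is existential: there are finitely many patterns of pushes and pops, and matching letters are compared by equality.

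If $\mathbb A$ is ∃-finite, the chain $B_0\subseteq B_1\subseteq\cdots$ stabilises, and we choose $m$ so that $B_m$ is its union. Otherwise, let $m$ be the assumed bound.

Keep only the unbarred transitions, compose each of them with $B_m$, and replace the set of initial states by its image under $B_m$. The new automaton accepts $a_1\cdots a_n$ exactly when the old one accepts some $z_0a_1z_1\cdots a_nz_n$ with every $z_i$ balanced. ∎

*Proof of Lemma 8.* We build ∃-automata by induction on the expression, and then apply Lemma 7. A region is recognised by storing the input and checking its type. The cases $\emptyset$ and $+$ are immediate, and $K^{k,0}$ is a finite union of regions.

For a language $L$, let $\bar L$ consist of the words of $L$ of length at least $k$, with their first $k$ letters barred. An ∃-automaton for $L$ yields one for $\bar L$ by counting to $k$. The program $\overline{v^R}\,w$ succeeds exactly on stacks of the form $uv$, and leaves $uw$. Hence
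$$K\cdot_kL=\mathrm{out}(K\bar L),\qquad K^{k,*}=K^{k,0}\cup\mathrm{out}(K\bar K^{*}).$$
If $\mathbb A$ is ∃-finite, Lemma 9 finishes the proof.

For a productive expression, we check that balanced factors have at most $k$ pops, and so length at most $2k$. A word of $K\bar L$ has only $k$ pops in total. In a word of $K\bar K^*$, each block of $k$ pops is preceded by more than $k$ pushes. No suffix of a balanced factor has more pushes than pops, so such a factor contains pops from only one block. Lemma 9 applies again. ∎

### A.2 From automata to expressions

**Lemma 10.** *The language of every NRA is defined by a productive DRE.*

*Proof.* Take the automaton given by the second part of Lemma 7, with state set $Q\times\mathbb A^k$. Identify each $\mu\in\mathbb A^k$ with a data word of length $k$, using one fixed label. For $q,q'\in Q$, the *block language*
$$\{\mu^R\,a\,\mu' : (q,\mu)\xrightarrow{a}(q',\mu')\}$$
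is a finite union of regions.

The sequences $(q_0,q_1)(q_1,q_2)\cdots(q_{n-1},q_n)$ with $q_0$ initial and $q_n$ accepting form a regular language over $Q\times Q$. Take a regular expression for it in which, as can always be arranged, no starred subexpression contains the empty word. Replace each letter by its block language, concatenation by $\cdot_k$, star by ${}^{k,*}$, and $\varepsilon$ by $\emptyset^{k,*}$. The resulting DRE $E$ is productive.

On words of length at least $2k$, the operation $\cdot_k$ is associative, and the set $\emptyset^{k,*}$ of palindromes of length $2k$ is neutral. So $E$ denotes the union, over all the sequences above, of the products of their block languages.

For a nonempty sequence, this product consists of the words $\mu^Rw\mu'$ such that $w$ labels a path from $(q_0,\mu)$ to $(q_n,\mu')$ through $q_0,\dots,q_n$. For the empty sequence, it consists of the palindromes of length $2k$. Let $G$ be the sum of all regions of length $k$. Then $(G\cdot_kE)\cdot_kG$ removes $k$ letters from each end and defines the required language. ∎

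*Proof of Theorem 3.* By Lemmas 8 and 10, it remains to show that elimination of strong guessing implies ∃-finiteness. Let $S\subseteq\mathbb A^j$ be existential. The words of length $j$ whose data values form a tuple in $S$ are recognised by an NRA, by Lemma 7. By Theorem 4, whose proof below is independent of this appendix, they are defined by a sentence. A sentence cannot distinguish two words in the same region. So $S$ is a union of types, and there are finitely many such unions. ∎

## B Logic–automata equivalence

Theorem 4 is the conjunction of Lemmas 11 and 14 below.

We consider only nonempty words, because either formalism can add or remove the empty word. A sentence does so using $\exists x\,\neg(x<x)$ or its negation. An automaton does so using a fresh initial state, accepting or not, with copies of the rules that leave the old initial states.

**Pointers.** A *pointer* on $[n]$ is a pair $(X,W)$ of sets of positions such that $1\in X$ and each $X$-segment of $[n]$ contains exactly one element of $W$. This is a first-order property of $(X,W)$. We also regard the pointer as the map $f$ that sends each position to the element of $W$ in its segment. Both directions use the following observation.

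> $(\ast)$ Given pairwise disjoint intervals, each with a chosen element, some pointer has each of these intervals as a segment and maps it to its chosen element.

Indeed, make every remaining position a segment of its own.

### B.1 From formulas to automata

**Lemma 11.** *Every sentence of Scoped MSO is equivalent to a weakly guessing NRA.*

Fix a sentence $\varphi$, renamed so that no variable is bound twice. Let $V$ be its set of top-level first-order variables.

**Profiles.** Take a data word $w$ and pointers $\bar f=(f_x)_{x\in V}$, with $f_x=(X_x,W_x)$. Their *profile* is the word over a finite alphabet whose $p$-th letter records:

- the label $\sigma_p$;
- for each $x\in V$, whether $p\in X_x$ and whether $p\in W_x$;
- the type of the tuple $\big(\alpha_p,(\alpha_{f_x(p)})_{x\in V}\big)$.

On profiles, $a(y)$, $X_x(y)$ and $W_x(y)$ stand for the corresponding disjunctions of letter tests. Obtain a sentence $\varphi^*$ over profiles, with no data tests, by making two changes to $\varphi$.

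1. Replace a data test whose nested variable is $z$ by "the type recorded at $z$ contains this test". Here $z$ is read as the first coordinate and each $x\in V$ as coordinate $x$. If the test has no nested variable, use a fresh $z$ and prefix $\exists z$.
2. Below each quantifier $\exists x$ with $x\in V$, add the conjunct $W_x(x)\wedge\forall y\,\forall z\,(y<z\to\neg X_x(z))$. It says that $f_x$ maps the whole current scope to $x$.

**Lemma 12.** *A word $w$ satisfies $\varphi$ if and only if, for some $\bar f$, the profile of $w$ and $\bar f$ satisfies $\varphi^*$.*

*Proof.* An *evaluation tree* has nodes $(\psi,\nu,I)$, consisting of an occurrence of a subformula, a valuation and a scope. Its root is $(\varphi,\emptyset,[n])$. A node is a leaf if $\psi$ is atomic or begins with a negation. Other nodes have the children prescribed by the semantics: both conjuncts for $\wedge$, one disjunct for $\vee$, one chosen value for $\exists$, and one child per segment for $\mathsf S_X$. Thus $w\models\varphi$ exactly when some evaluation tree has only true leaves.

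Say that a tree *agrees* with $\bar f$ if, whenever it chooses a value $p$ for $x\in V$ in a scope $I$, the pointer $f_x$ maps all of $I$ to $p$. By the second change, the profile satisfies $\varphi^*$ exactly when some tree agrees with $\bar f$ and has only leaves whose translations are true. The lemma therefore follows from two facts.

*Every tree agrees with some $\bar f$.* Nodes carrying the same occurrence of a subformula have pairwise disjoint scopes. This follows by induction from the root: only a modality gives a node several children with the same occurrence, and their scopes partition the parent's scope. For each $x\in V$, apply $(\ast)$ to the scopes and values of the nodes that choose $x$.

*In a tree that agrees with $\bar f$, a leaf is true exactly when its translation is.* Let the leaf be $(\psi,\nu,I)$. Each free first-order variable $x$ of $\psi$ belongs to $V$ and was chosen in a scope containing $I$. So $f_x(p)=\nu(x)$ for all $p\in I$. Each first-order variable bound inside $\psi$ is nested and takes its values in $I$. Hence the variable $z$ of the first change always lies in $I$, and every data test has the same truth value as its replacement. ∎

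**Lemma 13.** *Let $K$ be a regular language over the alphabet of profiles. Some weakly guessing NRA accepts exactly those $w$ that have a profile in $K$.*

*Proof.* Take an NFA for the words of $K$ whose membership bits describe pointers. Use one register $r_x$ for each $x\in V$. Turn each transition into a rule that reads the same label from $\Sigma$ and requires that:

- $r_x$ is unchanged if the bit for $X_x$ is off;
- the new value of $r_x$ is the current data value if the bit for $W_x$ is on;
- the new register values are atoms, and the current data value followed by them has the recorded type.

Along an accepting path of the NFA, the first two requirements hold at every step exactly when $\mu_p(r_x)=\alpha_{f_x(p)}$ for all $p$ and $x$. The third then says that the path reads the profile of $w$ and $\bar f$. So the language is correct.

The value $\mu_p(r_x)$ is stored throughout the $X_x$-segment of $p$. That segment contains the witness $f_x(p)$, so the automaton is weakly guessing. ∎

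*Proof of Lemma 11.* Since $\varphi^*$ has no data tests, it can be rewritten in plain MSO. Keep the scope in a set variable, relativise quantifiers to it, and replace $\mathsf S_X$ by a universal quantifier over the $X$-segments of the scope. By Theorem 1, $\varphi^*$ defines a regular language. Apply Lemmas 12 and 13. ∎

### B.2 From automata to formulas

**Lemma 14.** *Every weakly guessing NRA is equivalent to a sentence of Scoped MSO.*

The combinatorial content of the proof is the following lemma.

**Lemma 15.** *Let $\mathcal J$ be a finite family of intervals in $[n]$, repetitions allowed, with each position in at most $d$ members. One can assign to each member $J$ one of $2d^2$ colours and an interval $N(J)\subseteq[n]$, its* window, *so that:*

*(a) if $K\in\mathcal J$ meets $J$ and $|K|\le|J|$, then $K\subseteq N(J)$; in particular, $J\subseteq N(J)$;*

*(b) distinct members of the same colour have disjoint windows.*

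*Proof.* Let $N(J)$ be the union of the members that have an endpoint in $J$. They all meet $J$, and $J$ is one of them, so $N(J)$ is an interval. A member that meets $J$ but has no endpoint in $J$ properly contains $J$. This gives (a).

If $p\in N(J)$, then $J$ contains an endpoint of a member through $p$. There are at most $2d$ such endpoints, and each lies in at most $d$ members. So $p$ lies in at most $2d^2$ windows.

Colour the windows greedily, in order of their left ends. The earlier windows that meet the current one all contain its left end. There are thus fewer than $2d^2$ of them, and a colour is free. This gives (b). ∎

*Proof of Lemma 14.* Fix a weakly guessing NRA with $k$ registers, and a set $C$ of $8k^2$ colours. The sentence will guess a pointer $f_c=(X_c,W_c)$ for each colour and a tag for each position.

**Tags.** A *tag* $\lambda=(t,g,h,c_1\cdots c_m)$ consists of a rule $t$, two maps $g,h$ from registers to $C\cup\{\mathrm{nil}\}$, and a list without repetitions of the colours occurring in $g$ or $h$. It announces that rule $t$ is used, and that pointers $g(r)$ and $h(r)$ lead to the old and new values of register $r$. There are finitely many tags.

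Obtain $\Phi_\lambda(z,x_1,\dots,x_m)$ from the constraint of $t$ as follows. Substitute $z$ for the current data value. For the old value of $r$, substitute $x_i$ if $g(r)=c_i$, and $\mathrm{nil}$ if $g(r)=\mathrm{nil}$. Treat the new values in the same way, using $h$. Atomic formulas that involve $\mathrm{nil}$ or test for it become truth constants. The others are read as data tests.

**The sentence.** Let $\mathrm{Run}$ be a first-order formula without data tests, in the set variables $X_c$, $W_c$ and $P_\lambda$, expressing the following.

- **(R1)** Each $(X_c,W_c)$ is a pointer. Each position $p$ lies in exactly one $P_\lambda$; write $(t_p,g_p,h_p,\dots)$ for its tag.
- **(R2)** Each rule $t_p$ reads $\sigma_p$, and $t_1\cdots t_n$ is a path from an initial state to an accepting one.
- **(R3)** The map $g_1$ is constantly $\mathrm{nil}$. For $p<n$, we have $g_{p+1}=h_p$, and $p+1\notin X_c$ for every colour $c$ occurring in $h_p$.

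For each tag $\lambda$, put
$$\mathrm{Test}_\lambda\ :=\ \mathsf S_{X_{c_1}}\exists x_1\ \cdots\ \mathsf S_{X_{c_m}}\exists x_m\ \forall z\,\Big(P_\lambda(z)\to\bigwedge_{i=1}^mW_{c_i}(x_i)\wedge\Phi_\lambda(z,x_1,\dots,x_m)\Big).$$
Our sentence is $\mathrm{Run}\wedge\bigwedge_\lambda\mathrm{Test}_\lambda$, with all set variables quantified existentially in front. It is well-formed, because $z$ is the only nested variable in a data test.

**A model has an accepting run.** Suppose the sentence holds, and let $p\in P_\lambda$. Evaluate $\mathrm{Test}_\lambda$ by entering the segment containing $p$ at every modality, and finally taking $z=p$. The value supplied for $x_i$ lies in the same $X_{c_i}$-segment as $p$ and belongs to $W_{c_i}$. It is therefore $f_{c_i}(p)$. Hence
$$\Phi_\lambda\big(p,f_{c_1}(p),\dots,f_{c_m}(p)\big)\ \text{ holds.}\tag{1}$$

Let $\mu_0$ be constantly $\mathrm{nil}$. For $p\ge1$, let $\mu_p(r)$ be the data value at $f_{h_p(r)}(p)$, or $\mathrm{nil}$ if $h_p(r)=\mathrm{nil}$. By (R3), $\mu_{p-1}(r)$ is the data value at $f_{g_p(r)}(p)$, or $\mathrm{nil}$ if $g_p(r)=\mathrm{nil}$. So (1) says that $(\mu_{p-1},\alpha_p,\mu_p)$ satisfies the constraint of $t_p$. By (R2), we have an accepting run.

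**An accepted word is a model.** Take an accepting run, with rules $t_1,\dots,t_n$. For each atom and each of its live intervals $[a,b]$, form the *span* $[a,\min(b+1,n)]$ and fix a witness in $[a,b]$. The spans through a position $p$ come from the values stored in $\mu_{p-1}$ or $\mu_p$, so there are at most $2k$ of them.

Apply Lemma 15 to the family of spans, with $d=2k$. By (b) and $(\ast)$, for each colour $c$ there is a pointer $f_c$ with the following property: for every span $J$ of colour $c$, the window $N(J)$ is a segment and is mapped to the witness of $J$.

Let $h_p(r)$ be the colour of the span of the live interval of $\mu_p(r)$ that contains $p$, or $\mathrm{nil}$ if the register is empty. In particular, $h_0$ is constantly $\mathrm{nil}$. List the spans through $p$ as $J_1,\dots,J_m$ with
$$|J_1|\ge\dots\ge|J_m|.$$
Their colours $c_1,\dots,c_m$ are distinct by (b). Give $p$ the tag $(t_p,h_{p-1},h_p,c_1\cdots c_m)$.

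Conditions (R1) and (R2) hold by construction. For (R3), note that when $p<n$, the span of a value stored in $\mu_p$ contains both $p$ and $p+1$, and so does its window.

To satisfy $\mathrm{Test}_\lambda$, choose $x_i$ to be the element of $W_{c_i}$ in the current scope. There is at most one; if there is none, choose arbitrarily. Consider any $p\in P_\lambda$, with spans $J_1,\dots,J_m$ as above. After $i$ modalities, the scope containing $p$ is
$$N(J_1)\cap\dots\cap N(J_i).$$
The span $J_i$ meets each of $J_1,\dots,J_i$ at $p$ and is no longer than any of them. By (a), this scope contains $J_i$, so $x_i$ is the witness of $J_i$. Thus $W_{c_i}(x_i)$ holds for every $i$, and the positions $x_i$ carry the actual register values at step $p$. Since the run satisfies the constraint of $t_p$, the formula $\Phi_\lambda(p,x_1,\dots,x_m)$ holds. ∎
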